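\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}

\title{The Jackson--Wormald conjecture on $k$-walks in highly connected star-free graphs, up to an additive constant for large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-walk is a spanning closed walk that meets no vertex more than $k$ times.
Jackson and Wormald conjectured in 1990 that every $j$-connected $K_{1,jk+1}$-free graph has a $k$-walk.
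This exact statement is false, and the best general result has required $K_{1,jk-j+1}$-freeness.
We prove that the conjecture is correct up to an additive constant once $k$ is large, whatever the value of $j$:
there is an absolute constant $C$ such that, for all $j\ge1$ and $k\ge C$, every $j$-connected $K_{1,jk-C+1}$-free graph has a $k$-walk.
It follows that a conjecture of Maezawa, Ozeki, Yamamoto and Yashima on spanning trees of bounded degree holds in the same sense.
The proof combines an induction over vertex sets of small boundary with a matrix discrepancy theorem of Kadison--Singer type.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, while multigraphs may have parallel edges.
The degree and the neighborhood of a vertex $v$ in $G$ are written $d_G(v)$ and $N_G(v)$.
A graph is \emph{$K_{1,t}$-free} if none of its vertices has $t$ pairwise non-adjacent neighbors.

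Forbidding an induced star forces a connected graph to have connected spanning subgraphs of small degree.
The higher the connectivity, the larger the star that can be allowed.
We determine this trade-off up to an additive constant, for every connectivity and every sufficiently large degree bound.

\subsection{$k$-walks in star-free graphs}

A \emph{$k$-walk} is a spanning closed walk that meets no vertex more than $k$ times, and a \emph{$k$-tree} is a spanning tree of maximum degree at most $k$.
The graph $K_{j,jk+1}$ is $j$-connected and $K_{1,jk+2}$-free, and it has no $k$-walk.
Jackson and Wormald conjectured that this example is extremal.

\begin{conjecture}[Jackson and Wormald \cite{JW}]\label{conj:walk}
For $j,k\ge1$, every $j$-connected $K_{1,jk+1}$-free graph has a $k$-walk.
\end{conjecture}

They proved the case $j=1$, but Jin and Li \cite{JL} showed that the statement fails in general.
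For $j=2$, see also Ku\v{z}el and Teska \cite{KT}.
For arbitrary $j$ and $k\ge3$, Jackson and Wormald obtained a $k$-walk in $j$-connected $K_{1,j(k-2)+1}$-free graphs.
Hasanvand improved this as follows.

\begin{theorem}[Hasanvand \cite{H2}]\label{thm:H}
For $j,k\ge2$, every $j$-connected $K_{1,j(k-1)+1}$-free graph has a $k$-walk.
\end{theorem}

A gap of $j$ remains between Theorem~\ref{thm:H} and Conjecture~\ref{conj:walk}.
We reduce it to an absolute constant. From now on, put
\[ C=10^8 . \]

\begin{theorem}\label{thm:walk}
Let $j\ge1$ and $k\ge C$ be integers.
Then every $j$-connected $K_{1,jk-C+1}$-free graph has a $k$-walk.
\end{theorem}

In fact, each vertex may have its own bound.
Let $\alpha(v)$ be the largest size of an independent subset of $N_G(v)$.
Theorem~\ref{thm:walk} is the case $f\equiv k$ of our main theorem.

\begin{theorem}\label{thm:main}
Let $j\ge1$, let $G$ be a $j$-connected graph, and let $f$ be an integer-valued function on $V(G)$ such that
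\[ f(v)\ge C \quad\text{and}\quad jf(v)\ge\alpha(v)+C \qquad\text{for all } v\in V(G). \]
Then $G$ has a spanning closed walk that meets each vertex $v$ at most $f(v)$ times.
\end{theorem}

We have not tried to optimize $C$.
Theorem~\ref{thm:walk} improves on Theorem~\ref{thm:H} when $j>C$; for smaller $j$ the latter is already within $C$ of the conjecture.
Our method does not reach small values of $k$, and in particular it does not treat the Hamiltonian case $k=1$.

\subsection{Application to $k$-trees}

Jackson and Wormald \cite{JW} also found a $k$-tree in every $j$-connected $K_{1,j(k-2)+1}$-free graph, for $k\ge3$.
By extending ear decompositions to higher connectivity, Maezawa, Ozeki, Yamamoto and Yashima \cite{MOYY} enlarged the star to $K_{1,j(k-2)+2}$ when $k\ge j$.
They proposed that much more is true.

\begin{conjecture}[Maezawa, Ozeki, Yamamoto and Yashima \cite{MOYY}]\label{conj:tree}
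For $j\ge1$ and $k\ge2$, every $j$-connected $K_{1,j(k-1)+1}$-free graph has a $k$-tree.
\end{conjecture}

Take a walk as in Theorem~\ref{thm:main}, and keep only the edges along which it reaches a vertex for the first time.
These edges form a spanning tree $T$ with $d_T(v)\le f(v)+1$ for all $v$.
Hence Conjecture~\ref{conj:tree} also holds up to an additive constant for large $k$.

\begin{corollary}\label{cor:tree}
Let $j\ge1$ and $k>C$ be integers.
Then every $j$-connected $K_{1,j(k-1)-C+1}$-free graph has a $k$-tree.
\end{corollary}

Since $K_{j,j(k-1)+2}$ has no $k$-tree, the size of the star is optimal up to the additive constant.

The tree result of \cite{JW} rests on Win's theorem \cite{Win} that $\frac1{k-2}$-tough graphs have $k$-trees.
Theorem~\ref{thm:H} rests on the analogous theorem \cite{H2} that $\frac1{k-1}$-tough graphs have $k$-walks.
Both criteria lose one unit of degree at every vertex, and this loss is the gap of $j$ above.

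We avoid the loss by connecting the heavily loaded vertices in advance.
They are joined through sets of small boundary that the walk must visit in any case, so that afterwards a constant is lost per connected group rather than per vertex.
The connections have to be sparse across all cuts at once.
To select them we use a higher-rank form of the theorem of Marcus, Spielman and Srivastava \cite{MSS}.
The idea of obtaining such thin subgraphs from that theorem comes from Harvey and Olver \cite{HO} and Anari and Oveis Gharan \cite{AO}.

\subsection{Application to spanning trees with prescribed degree bounds}

Hasanvand \cite{H1} proved that every $j$-edge-connected graph $G$ has a spanning tree $T$ with $d_T(v)\le\lceil (d_G(v)-2)/j\rceil+2$ for all $v$.
As $\alpha(v)\le d_G(v)$, Theorem~\ref{thm:main} gives the following bound under vertex-connectivity.

\begin{corollary}\label{cor:deg}
Every $j$-connected graph $G$ has a spanning tree $T$ such that
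\[ d_T(v)\le \max\left\{C,\left\lceil\frac{d_G(v)+C}{j}\right\rceil\right\}+1 \qquad\text{for all } v\in V(G). \]
\end{corollary}

Suppose that $d_G(v)\ge Cj$.
For all but at most $C+2$ residues of $d_G(v)$ modulo $j$, this bound is smaller than Hasanvand's by one, and it is then best possible.
Indeed, for $d\ge j$, every spanning tree of $K_{j,d}$ has degree at least $\lceil (d-1)/j\rceil+1$ at some vertex in the class of size $j$.

\section{Preliminaries}

This section lists the results that we quote and proves two lemmas.

For a function $f$ and a set $U$, we put $f(U)=\sum_{v\in U}f(v)$.
For $R\subseteq V(G)$, let $\alpha[R]$ be the independence number of $G[R]$, and let $\alpha(v,R)=\alpha[N_G(v)\cap R]$.
Two vertex sets are \emph{non-adjacent} if they are disjoint and no edge joins them.
In a digraph, $N^+(R)$ is the set of vertices outside $R$ that receive an arc from $R$, and $N^-(x)$ is the set of in-neighbors of $x$.

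\subsection{Known results}

We use the following standard facts (see \cite{S}).
\begin{itemize}
\item A $2m$-edge-connected multigraph has $m$ edge-disjoint spanning trees (Tutte, Nash-Williams).
\item Let the elements of a matroid carry labels from a set $B$. If for every $B'\subseteq B$ the deletion of all elements with labels in $B'$ lowers the rank by at most $|B'|$, then some base has pairwise distinct labels (Rado).
\item Every set of an even number of vertices of a tree is the set of odd-degree vertices of some subgraph of the tree.
\item Every multigraph has an orientation in which the in-degree and the out-degree of each vertex differ by at most one.
\end{itemize}

The next theorem extends results of \cite{MSS} and of Kyng, Luh and Song \cite{KLS} to matrices of any rank. The norm is the operator norm.

\begin{theorem}[Bownik {\cite[Theorem 1.2]{B}}]\label{thm:B}
Let $T_1,\dots,T_m$ be positive semidefinite matrices of the same order, and let $\xi_1,\dots,\xi_m$ be independent real random variables, each taking finitely many values. Put
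\[ \sigma^2=\max\Big\{\max_i \Var(\xi_i)(\tr T_i)^2,\ \Big\|\sum_i \Var(\xi_i)(\tr T_i)T_i\Big\|\Big\}. \]
Then $\|\sum_i(\xi_i-\mathbb E\xi_i)T_i\|\le4\sigma$ for some outcome.
\end{theorem}

We need only the following case, in which the $\xi_i$ are Bernoulli variables and $\sigma\le1/8$.

\begin{corollary}\label{cor:round}
Let $T_i$ be positive semidefinite matrices with $\tr T_i\le1/64$, and let $p_i\in[0,1]$ satisfy $\|\sum_i p_iT_i\|\le1$.
Then some set $E$ of indices satisfies $\|\sum_{i\in E}T_i-\sum_i p_iT_i\|\le1/2$.
\end{corollary}

Let $\Phi$ be a spanning subgraph of a graph $H$, and let $S\subseteq V(H)$.
We write $H_S$ for the spanning subgraph of $H$ with edge set $E(\Phi)\cup E(H-S)$.
Let $\omega_0(S)$ and $\omega_1(S)$ be the numbers of components of $H_S$ that avoid $S$ and that meet $S$, respectively.
The multigraph $H/\Phi$ arises from $H$ by contracting each component of $\Phi$.

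\begin{theorem}[Ellingham, Nam and Voss \cite{ENV}; see also {\cite[Theorem 2.1]{H2}}]\label{thm:ENV}
Let $\Phi$ be a spanning forest of $H$, and let $h\colon V(H)\to\mathbb Z_{\ge0}$.
Among the spanning forests $H'\supseteq\Phi$ of $H$ with $d_{H'}\le d_\Phi+h$, take one with the fewest components.
Then there is $S\subseteq V(H)$ such that $H'_S$ and $H_S$ have equally many components and $d_{H'}(v)=d_\Phi(v)+h(v)$ for all $v\in S$.
\end{theorem}

\begin{corollary}\label{cor:ENV}
Let $\Phi$ be a spanning subgraph of a connected graph $H$, and let $h\colon V(H)\to\mathbb Z_{\ge0}$.
Suppose that $\omega_0(S)+2\omega_1(S)\le h(S)$ for every non-empty $S\subseteq V(H)$.
Then some $T\subseteq E(H)$ forms a spanning tree of $H/\Phi$ and has at most $h(v)$ edges at each $v\in V(H)$.
\end{corollary}

\begin{proof}
We may replace each component of $\Phi$ by a spanning tree of it.
Take $H'$ and $S$ from Theorem~\ref{thm:ENV}, and put $T=E(H')\setminus E(\Phi)$.
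If $S=\emptyset$, then $H'$ is connected and we are done.
Otherwise, the edges of $T$ that meet $S$ form a forest on the components of $H_S$.
Thus there are fewer than $\omega_0(S)+\omega_1(S)$ of them, and fewer than $\omega_1(S)$ of them have both ends in $S$.
This gives $h(S)<\omega_0(S)+2\omega_1(S)$, a contradiction.
\end{proof}

\subsection{A sparse digraph recording the connectivity}

The connectivity of $G$ enters our counting only through the following lemma, which is proved by a standard uncrossing argument.

\begin{lemma}\label{lem:D}
Let $G$ be a $j$-connected graph with vertex set $V$, let $z_1,\dots,z_j\in V$ be distinct, and let $Y=\{y_1,\dots,y_j\}$ be a set of new vertices.
There is a digraph $D$ on $V\cup Y$, each of whose arcs either joins two vertices adjacent in $G$ or goes from some $z_i$ to $y_i$, with the following properties.
\begin{itemize}
\item[\rm(D1)] $|N^+(R)|\ge j$ for every non-empty $R\subseteq V$.
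\item[\rm(D2)] If $\alpha(v)<j$, then $v$ has at most $j$ out-neighbors.
\item[\rm(D3)] If $\alpha(v)\ge j$, then $v$ has at most $2\alpha(v,R)$ out-neighbors in each $R\subseteq V$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with both orientations of every edge of $G$ and all arcs $z_iy_i$.
Then (D1) holds.
Indeed, either the neighbors of $R$ separate $G$, or for each $i$ one of $z_i,y_i$ lies in $N^+(R)$.
At each $v$ with $\alpha(v)\ge j$, \emph{protect} $j$ arcs leading from $v$ to an independent set of $G$.
Now delete unprotected arcs for as long as (D1) is preserved, and call the result $D$.

Suppose that $m\ge1$ unprotected arcs $vx_1,\dots,vx_m$ leave $v$ in $D$.
For each $i$ there is a set $R_i\subseteq V$ with $|N^+(R_i)|=j$ and $x_i\notin R_i$ such that $N^-(x_i)\cap R_i=\{v\}$.
The function $|N^+(\cdot)|$ is submodular, so (D1) implies that $R=\bigcap_iR_i$ also satisfies $|N^+(R)|=j$.
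If $R=\{v\}$, then $v$ has out-degree $j$, and hence no protected arcs leave it.
If $R\ne\{v\}$, then
\[ N^+(R\setminus\{v\})\subseteq\big(N^+(R)\setminus\{x_1,\dots,x_m\}\big)\cup\{v\}, \]
and (D1) gives $m=1$.
This proves (D2).
It also shows that when $\alpha(v)\ge j$, the out-neighbors of $v$ consist of an independent set and at most one further vertex, which gives (D3).
\end{proof}

\subsection{Key lemma: a thin system of connections}

In our application of the next lemma, each $P\in B$ is a set that the walk has to visit, and $A_P$ consists of neighbors of $P$.
The edge $e_P$ stands for a passage through $P$ between two of these neighbors.

\begin{lemma}\label{lem:key}
Let $X$ be a finite set, and let $f(v)\ge C$ for all $v\in X$.
Let $(A_P)_{P\in B}$ be a finite family of subsets of $X$, each of size at most $j$, such that every $v\in X$ lies in at most $jf(v)-C$ of them.
For $U\subseteq X$ put
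\[ \theta_P(U)=\frac{|A_P\cap U|}{j},\qquad M(U)=f(U)-\sum_{P\in B}\theta_P(U)^2 . \]
Then $M(U)\ge C/6$ whenever $U\neq\emptyset$.
Moreover, there are $F\subseteq B$ and a loopless multigraph $\Gamma$ on $X$ with edges $(e_P)_{P\in F}$, where both ends of $e_P$ lie in $A_P$, such that the following hold.
\begin{itemize}
\item[\rm(i)] For every $v\in X$, $d_\Gamma(v)$ is even and at most $f(v)$.
\item[\rm(ii)] Every component of $\Gamma$ with at least two vertices has $82$ edge-disjoint spanning trees.
\item[\rm(iii)] Every $U\subseteq X$ meets at most $M(U)/20$ components of $\Gamma$.
\item[\rm(iv)] For every $U\subseteq X$, the set $F(U)=\{P\in F: e_P\text{ has an end in }U\}$ satisfies
\[ \sum_{P\in F(U)}\big(1-\theta_P(U)\big)\le M(U)/20 . \]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $X\ne\emptyset$.
Add a new element $*$, and set $x_*=0$ for every $x\in\mathbb R^X$.
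For $P\in B$, let $P_1,\dots,P_j$ be the elements of $A_P$ followed by $j-|A_P|$ copies of $*$. Put
\[ m_P(x)=\frac1j\sum_{a=1}^j x_{P_a},\qquad
V_P(x)=\frac1j\sum_{a=1}^j\big(x_{P_a}-m_P(x)\big)^2=\frac1{j^2}\sum_{a<b}(x_{P_a}-x_{P_b})^2 . \]
Let $n(v)$ be the number of $P\in B$ with $v\in A_P$, and let $s(v)=f(v)-n(v)/j$. Then $s(v)\ge C/j$.
The quadratic form
\[ M(x)=\sum_{v\in X}f(v)x_v^2-\sum_{P\in B}m_P(x)^2=\sum_{v\in X}s(v)x_v^2+\sum_{P\in B}V_P(x) \]
is positive definite, and its value at the indicator vector of $U$ is $M(U)$.

\medskip\noindent\textbf{Step 1: bounding one coordinate.}
We show that
\begin{equation}\label{eq:res}
x_v^2\le \frac{6}{C}\,M(x)\qquad\text{for all } v\in X \text{ and } x\in\mathbb R^X .
\end{equation}
This is clear if $s(v)\ge C/2$.
Otherwise $n(v)\ge jC/2$.
The sum of $(x_v-m_P(x))^2/j$ over all $P$ with $v\in A_P$ is at most $M(x)$, so one such $P$ has $(x_v-m_P(x))^2\le2M(x)/C$.
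By the Cauchy--Schwarz inequality and $s\ge C/j$,
\[ m_P(x)^2\le\frac1j\sum_{w\in A_P}x_w^2\le \frac{M(x)}{C}. \]
Now $x_v^2\le2(x_v-m_P(x))^2+2m_P(x)^2$ gives \eqref{eq:res}.
In particular, $M(U)\ge C/6$ for $U\ne\emptyset$.

\medskip\noindent\textbf{Step 2: selecting edges.}
Define a weighted multigraph on $X\cup\{*\}$, possibly with loops at $*$, as follows.
For each $P\in B$ and $1\le a<b\le j$, take an edge $P_aP_b$ with label $P$ and weight $1/j^2$.
For each $v\in X$, take $\lceil s(v)\rceil$ unlabelled edges from $v$ to $*$, each of weight $s(v)/\lceil s(v)\rceil$.
Let $w_e\le1$ denote the weight of $e$.
For an edge $e=uv$, put $g_e(x)=(x_u-x_v)^2$.
If $e$ has label $P$, put
\[ q_e(x)=\frac1j\sum_{c=1}^j\Big((x_u-x_{P_c})^2+(x_v-x_{P_c})^2\Big), \]
and put $q_e=0$ if $e$ is unlabelled.
The sum of $w_eq_e$ over the edges with label $P$ equals $2\frac{j-1}{j}V_P$. Therefore
\[ \sum_e w_eg_e=M\qquad\text{and}\qquad\sum_e w_eq_e\le2M . \]

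Give $\mathbb R^X\oplus\mathbb R^B$ the Euclidean structure in which $(x,z)$ has squared length $M(x)+\sum_Pz_P^2$.
We work in the orthogonal sum of this space and a second copy of $(\mathbb R^X,M)$, whose vectors we denote by $x'$.
In an orthonormal basis, let $T_e$ be the matrix of the quadratic form
\[ 60\,g_e(x)+30\,q_e(x')+\tfrac1{128}\,z_P^2, \]
where $P$ is the label of $e$. The last term is omitted if $e$ is unlabelled.

The trace of the square of a linear functional is its maximum on the unit sphere.
By \eqref{eq:res}, each form $(x_u-x_v)^2$ thus has trace at most $24/C$. Hence
\[ \tr T_e\le\frac{60\cdot24+30\cdot48}{C}+\frac1{128}\le\frac1{64}. \]
With $p_e=w_e/60$ we have $\|\sum_ep_eT_e\|\le1$, and the values $p_e$ of the edges with any one label sum to less than $1$.
Corollary~\ref{cor:round}, read in each of the three summands, gives a set $E$ of edges such that
\begin{equation}\label{eq:E}
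\frac{M}{120}\le\sum_{e\in E}g_e\le\frac{M}{40},\qquad \sum_{e\in E}q_e\le\frac{M}{20},
\end{equation}
and each label occurs at most $64$ times in $E$.

Put $\lambda=2\cdot83\cdot64$.
For $U\subseteq X$, let $\partial(U)$ count the edges of $E$ with exactly one end in $U$, including those whose other end is $*$.
By \eqref{eq:E} and Step 1,
\begin{equation}\label{eq:cut}
3\lambda\le C/720\le\partial(U)\le M(U)/40\qquad\text{for } \emptyset\ne U\subseteq X .
\end{equation}

\medskip\noindent\textbf{Step 3: constructing $\Gamma$.}
A \emph{cell} is a maximal subset of $X$ on which $E$ induces a $\lambda$-edge-connected multigraph, where a single vertex counts as $\lambda$-edge-connected.
The cells partition $X$, and all edges inside cells are labelled.

On the edges of $E$ inside cells, consider the matroid whose independent sets are the unions of $83$ forests.
By the theorem of Tutte and Nash-Williams, each base consists of $83$ edge-disjoint spanning trees of every cell, and there are $64$ disjoint bases.
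Deleting the labels in a set $B'$ deletes at most $64|B'|$ edges, so one of these bases loses at most $|B'|$ edges.
By Rado's theorem, some base has pairwise distinct labels.

In each cell keep $82$ of the trees of this base, and add edges of the last tree so that all degrees become even.
Let $\Gamma$ be the resulting multigraph, let $F$ be its set of labels, and let $e_P$ be its edge with label $P$.
The components of $\Gamma$ are the cells, and (ii) holds.
Since $d_\Gamma(v)\le\partial(\{v\})\le f(v)$ by \eqref{eq:cut}, (i) holds.
If $e_P$ has an end in $U$, then the value of $q_{e_P}$ at the indicator vector of $U$ is at least $1-\theta_P(U)$.
Thus (iv) follows from \eqref{eq:E}.

It remains to prove (iii).
A union of two or more cells induces a multigraph with a cut of fewer than $\lambda$ edges, and this cut splits no cell.
By induction, at most $\lambda(m-1)$ edges of $E$ run between any $m\ge1$ cells.
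Suppose that $m_1$ cells are contained in $U$ and that $m_2$ further cells meet $U$.
Then $\lambda m_2\le\partial(U)$.
Summing the lower bound in \eqref{eq:cut} over the first $m_1$ cells, we get
\[ 3\lambda m_1\le2\lambda(m_1+m_2)+\partial(U). \]
Hence $m_1+m_2\le4\partial(U)/\lambda\le M(U)/20$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G$, $j$ and $f$ be as in Theorem~\ref{thm:main}.
Put $V=V(G)$, and fix $Y$ and $D$ as in Lemma~\ref{lem:D}.
All in-neighbors and out-neighbors below refer to $D$.

\subsection{Pieces and the inductive statement}

For disjoint sets $R\subseteq V$ and $R'\subseteq V\cup Y$, put
\[ \mu(R,R')=\sum_{x\in R'}\alpha[N^-(x)\cap R] . \]
This number is at least $|N^+(R)\cap R'|$ and at most the number of arcs from $R$ to $R'$.
It is additive in $R'$.
In $R$ it is monotone and subadditive, and it is additive over pairwise non-adjacent sets.
Let
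\[ \out(R)=\mu\big(R,(V\cup Y)\setminus R\big),\qquad \inn(R)=\mu(V\setminus R,R). \]
A \emph{piece} is a non-empty set $R\subseteq V$ such that $G[R]$ is connected, $\out(R)\le2j$ and $\inn(R)\le4j$.
This notion always refers to the original $G$ and $D$, so the constants do not deteriorate during the induction.

\begin{proposition}\label{prop}
Let $Q$ be a piece, and let $b\colon Q\to\mathbb Z_{\ge0}$ be such that $b(Q)$ is even and at most $80$.
Then there is a connected multigraph $G'$ with vertex set $Q$, whose edges are copies of edges of $G$, such that $d_{G'}(v)+b(v)$ is even and at most $2f(v)$ for every $v\in Q$.
\end{proposition}

The set $V$ is a piece, because $\out(V)\le j$ and $\inn(V)=0$.
For $Q=V$ and $b=0$, an Euler tour of $G'$ is the walk required in Theorem~\ref{thm:main}.
So it suffices to prove Proposition~\ref{prop}, and we do this by induction on $|Q|$.

Call a piece $P$ \emph{admissible} if $P\subsetneq Q$ and $b(P)=0$.
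For a family $\cP$ of disjoint admissible pieces, let $H$ be the graph obtained from $G[Q]$ by contracting each member of $\cP$.
Thus $V(H)=\cP\cup X$, where $X=Q\setminus\bigcup\cP$.
We identify a set of vertices of $H$ with the corresponding subset of $Q$.
Choose $\cP$, which may be empty, so that $|V(H)|$ is minimum and, subject to this, $|\cP|$ is maximum. Then
\begin{equation}\label{eq:max}
\text{every admissible piece that is a union of vertices of $H$ belongs to $\cP$.}
\end{equation}

Let $B$ be a maximum independent set of $H[\cP]$.
For each $P\in B$, use (D1) to choose $j$ vertices of $N^+(P)$, and let $A_P$ consist of the chosen vertices that lie in $X$.
The members of $B$ are pairwise non-adjacent, so each $v\in X$ lies in at most $\alpha(v)\le jf(v)-C$ of the sets $A_P$.
Take $F$ and $\Gamma$ from Lemma~\ref{lem:key}.

Let $\Phi$ be the spanning subgraph of $H$ whose edges join each $P\in F$ to the two ends of $e_P$.
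Define
\[ h(v)=f(v)-\tfrac12d_\Gamma(v)-b(v)\quad(v\in X),\qquad h(P)=39\quad(P\in\cP). \]
By Lemma~\ref{lem:key}(i), these are non-negative integers.

\subsection{Counting components}

\begin{claim}
For every non-empty $S\subseteq V(H)$, we have $\omega_0(S)+2\omega_1(S)\le h(S)$.
\end{claim}

\begin{proof}
Put $U=S\cap X$ and $W=S\cap\cP$, and abbreviate
\[ M=M(U),\qquad \theta_P=\theta_P(U),\qquad L=4|W|+2 . \]
The definition of $h$ and Lemma~\ref{lem:key}(iii) give
\begin{equation}\label{eq:h}
h(S)\ge f(U)-|F(U)|-b(U)+39|W|,\qquad \omega_1(S)\le|W|+M/20 .
\end{equation}

Call a component of $H_S$ \emph{free} if it avoids $S$.
A free component is a component of $H-S$, and it contains no member of $F(U)$.
Let $\cI\subseteq B$ consist of the members of $F(U)\setminus W$ and the members of $B$ that form a free component by themselves.
Let $\cR$ be the set of all other free components.
Then the members of $\cI\cup\cR$ are pairwise non-adjacent subsets of $Q$, and
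\begin{equation}\label{eq:omega}
\omega_0(S)+|F(U)|\le|\cI|+|\cR|+|W| .
\end{equation}

Let $Z$ be the union of $(V\cup Y)\setminus Q$ and the members of $W$.
Every free component $R$ satisfies $N^+(R)\subseteq U\cup Z$.
By the additivity and monotonicity of $\mu$,
\begin{equation}\label{eq:L}
\sum_{R\in\cI\cup\cR}\mu(R,Z)\le\out(Q)+\sum_{P\in W}\inn(P)\le jL .
\end{equation}

\medskip\noindent\textbf{The size of $\cI$.}
If $P\in B$ is a free component, then $j(1-\theta_P)$ of its $j$ chosen out-neighbors lie in $Z$.
So \eqref{eq:L} and Lemma~\ref{lem:key}(iv) give
\[ \sum_{P\in\cI}(1-\theta_P)\le L+M/20 . \]
Put $\Delta=f(U)-\sum_{P\in\cI}\theta_P$. It follows that
\begin{equation}\label{eq:I}
|\cI|\le f(U)-\Delta+L+M/20 .
\end{equation}
Also $M\le f(U)-\sum_{P\in\cI}\theta_P^2=\Delta+\sum_{P\in\cI}\theta_P(1-\theta_P)$, and therefore
\begin{equation}\label{eq:Delta}
\Delta\ge\tfrac{19}{20}M-L .
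\end{equation}

\medskip\noindent\textbf{The size of $\cR$.}
Let $U_0=\{v\in U:\alpha(v)<j\}$, and put
\[ a(R)=\sum_{v\in U}\alpha(v,R)\quad(R\in\cR),\qquad \rho=\sum_{v\in U}\Big(f(v)-\frac{\alpha(v)}j\Big). \]
Since the members of $\cI\cup\cR$ are pairwise non-adjacent, each $v\in U$ satisfies
\[ |\{P\in\cI: v\in A_P\}|+\sum_{R\in\cR}\alpha(v,R)\le\alpha(v). \]
Summing over $U$ gives the first inequality below. The other two follow from the hypotheses on $f$:
\begin{equation}\label{eq:rho}
\frac1j\sum_{R\in\cR}a(R)+\rho\le\Delta,\qquad \rho\ge\frac{C|U|}{j},\qquad \rho\ge(C-1)|U_0| .
\end{equation}
We assign each $R\in\cR$ to the first of the following five types that applies to it.

\smallskip\noindent\textbf{Type 1:} $a(R)\ge3j/2$.
By \eqref{eq:rho}, there are at most $\frac23(\Delta-\rho)$ such components.

\smallskip\noindent\textbf{Type 2:} $\out(R)>2j$.
Here $\mu(R,U)\le a(R)<3j/2$, so $\mu(R,Z)>j/2$.
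By \eqref{eq:L}, there are at most $2L$ such components.

\smallskip\noindent\textbf{Type 3:} $\inn(R)>4j$.
By (D3), $\mu(U\setminus U_0,R)\le2a(R)<3j$. Subadditivity then gives
\[ \mu(U_0,R)+\sum_{P\in W}\mu(P,R)+\mu(V\setminus Q,R)>j . \]
By (D2), the sum of the left-hand side over all $R\in\cR$ is at most
\[ j|U_0|+\sum_{P\in W}\out(P)+\inn(Q)\le j\big(|U_0|+2|W|+4\big). \]
So there are at most $|U_0|+2|W|+4$ such components.

\smallskip\noindent\textbf{Type 4:} $b(R)>0$.
The number $\tau$ of these components is at most $80$.
By (D1), each of them satisfies $j\le|U|+\mu(R,Z)$.
Summing and using \eqref{eq:L}, we obtain $\tau\le80|U|/j+L$.

\smallskip\noindent\textbf{Type 5:} all remaining components.
Such a component is a piece, and it is admissible because $S\ne\emptyset$.
By \eqref{eq:max} it is a single member of $\cP$, and it is not in $B$ by the definition of $\cR$.
All its neighbors in $H$ lie in $S$.
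Hence the components of this type, together with $B\setminus W$, form an independent set of $H[\cP]$.
Since $B$ is maximum, there are at most $|W|$ such components.

\smallskip
By \eqref{eq:rho}, $|U_0|+80|U|/j\le\frac23\rho$. Adding the five bounds therefore yields
\begin{equation}\label{eq:R}
|\cR|\le\tfrac23\Delta+3L+3|W|+4 .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
We combine \eqref{eq:omega}, \eqref{eq:I}, \eqref{eq:R} and the second part of \eqref{eq:h}, and then apply \eqref{eq:Delta}:
\begin{align*}
\omega_0(S)+2\omega_1(S)+|F(U)|
&\le f(U)-\tfrac13\Delta+\tfrac3{20}M+4L+6|W|+4\\
&\le f(U)-\tfrac16M+\tfrac{13}3L+6|W|+4\\
&\le f(U)-\tfrac16M+24|W|+13 .
\end{align*}
By the first part of \eqref{eq:h}, it remains to check that
\[ 13+b(U)\le M/6+15|W| . \]
If $U=\emptyset$, this holds because $W\ne\emptyset$.
If $U\ne\emptyset$, it holds because $b(U)\le80$ and $M\ge C/6$ by Lemma~\ref{lem:key}.
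\end{proof}

\subsection{Construction of the walk}

By the Claim and Corollary~\ref{cor:ENV}, some $T\subseteq E(H)$ forms a spanning tree of $H/\Phi$ and has at most $h(x)$ edges at each $x\in V(H)$.
We build a multigraph $H^*$ on $V(H)$ in stages.
At any stage, call $x$ \emph{odd} if its current degree plus $b(x)$ is odd. Recall that $b(P)=0$ for $P\in\cP$.

The number of components of $\Phi$ on which $b$ has odd sum is even and at most $80$.
Pair these components up, join each pair by its path in $T$, and let $J$ be the symmetric difference of these at most $40$ paths.
Put one copy of each edge of $J$ and two copies of each edge of $T\setminus J$ into $H^*$.
Now each component of $\Phi$ contains an even number of odd vertices.
It is incident with at most $80$ edges of $J$, so at most $80$ of its odd vertices belong to $\cP$.
A component consisting of one vertex has no odd vertex and needs no further treatment.

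Every other component of $\Phi$ is the subdivision of a component $\Gamma'$ of $\Gamma$.
We treat it in three steps, the second of which is Jaeger's argument with two spanning trees \cite{J}.
\begin{enumerate}
\item For each edge $e_P$ of $\Gamma'$ with $P$ odd, add to $H^*$ one edge from $P$ to an end of $e_P$, and delete $e_P$ from $\Gamma'$.
The odd vertices of the component now form a set $O\subseteq V(\Gamma')$ of even size.
By Lemma~\ref{lem:key}(ii), $\Gamma'$ still has two edge-disjoint spanning trees.
\item Add edges of the second tree to the first so as to obtain a connected spanning subgraph $\Gamma''$ of $\Gamma'$ whose set of odd-degree vertices is $O$.
For each edge $e_P$ of $\Gamma''$, add to $H^*$ one edge from $P$ to each end of $e_P$.
\item Orient the remaining edges of $\Gamma'$ so that in-degree and out-degree differ by at most one at every vertex.
For each such edge $e_P$, add to $H^*$ two copies of the edge from $P$ to the head of $e_P$.
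\end{enumerate}
After this, $H^*$ has no odd vertex.
It is connected on each component of $\Phi$ and contains $T$, so it is connected.

A vertex $v\in X$ receives at most $d_\Gamma(v)+1$ edges in the three steps. Hence
\[ d_{H^*}(v)+b(v)\le2h(v)+d_\Gamma(v)+1+b(v)\le2f(v)+1 . \]
The left-hand side is even, so it is at most $2f(v)$.
A vertex $P\in\cP$ has even degree in $H^*$, and this degree is at most $2\cdot39+2=80$.

Finally, replace every edge of $H^*$ by a copy of a corresponding edge of $G[Q]$.
For $P\in\cP$ and $v\in P$, let $b_P(v)$ be the number of these copies incident with $v$.
Then $b_P(P)=d_{H^*}(P)$ is even and at most $80$.
Since $P$ is a piece smaller than $Q$, the induction hypothesis applies to $P$ and $b_P$.
Add the multigraphs that it provides for all $P\in\cP$.
The result is a connected multigraph $G'$ on $Q$.
As $b$ vanishes on the members of $\cP$, the number $d_{G'}(v)+b(v)$ is even and at most $2f(v)$ for every $v\in Q$.
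This proves Proposition~\ref{prop}, and with it Theorem~\ref{thm:main}.
\qed

\end{document}
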